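\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\Et}{E^{\mathsf T}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The sound speed from the tail of a single wave]{Recovery of the sound speed from the tail of a single wave in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
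The range of the spherical mean transform describes the thermoacoustic data of a homogeneous medium. A long-standing question asks whether different media have ranges meeting only at zero, so that one measurement determines both the sound speed and the source. We prove this for a generic smooth sound speed in every even dimension. The result holds for every nonzero source, and the competing speed need only be measurable and bounded above and below. In fact, the speed and the density are determined by the late-time values, on any open piece of the detector sphere, of any wave radiated by an unknown source of finite duration. This stronger statement fails for every medium in odd dimensions.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Bb$ be the open unit ball in $\Rb^n$. The \emph{spherical mean transform} (SMT) of a function $f$ supported in $\overline\Bb$ is
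\[
\mathcal Rf(p,t)=\frac1{|\Sn|}\int_{\Sn}f(p+t\theta)\,\D S(\theta),
\]
with $p$ on a sphere enclosing the support. It carries the same information as the trace on that sphere of the solution of the free wave equation with initial data $(f,0)$. Its range has been described in several ways \cite{AK,FR,AKQ,AAKN}. Most recently, Chatterjee, Krishnan and Tushir \cite{CKT} constructed $f$ directly from the range conditions in odd dimensions.

In thermoacoustic and photoacoustic tomography, the medium is usually inhomogeneous and unknown. By a \emph{medium} we mean a pair $(c,\rho)$ of positive functions equal to $1$ outside $\Bb$, with sound speed $c,\,1/c\in L^\infty(\Rb^n)$ and density $\rho\in C^2(\Rb^n)$. A \emph{wave} is the solution of
\begin{equation}\label{wave}
c^{-2}\partial_t^2u-\rho\,\nabla\cdot(\rho^{-1}\nabla u)=F,\qquad u=0\ \text{ for } t\ll0,
\end{equation}
where the \emph{source} $F$ is a finite sum of time derivatives of functions in $L^2(\Bb\times\Rb)$ with compact support in $t$. The wave is \emph{radiating} if it does not vanish identically in $\{|x|>1\}\times\Rb$. An \emph{initial pressure} $f\in L^2(\Bb)$, that is, the initial data $(f,0)$, corresponds to $F=c^{-2}f\,\delta'(t)$.

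Each medium has its own range of boundary data as $f$ varies, and one would like these range conditions to identify the medium. Equivalently, does the measurement generated by a single unknown $f\ne0$ determine both $c$ and $f$? This question is raised in \cite[Section 3.6]{KK}. Finch and Hickmann \cite{FH} formulated it as the separation of two ranges and related it to transmission eigenvalues. The linearized problem is unstable \cite{SU}. A representative uniqueness result is the following.

\begin{theorem}\cite[Corollary 2.1]{KU}\label{KU}
Let $n=3$ and $\rho=1$. Let $c,\wt c$ be two speeds with exponential local energy decay, such that $\wt c-c$ is continuous and nonnegative. If two nonzero initial pressures in $H^1(\Rb^3)$, supported in $\overline\Bb$, give the same data on $\partial\Bb\times(0,\infty)$, then the speeds and the initial pressures coincide.
\end{theorem}

Other results assume harmonicity or independence of one variable \cite{LU,KM}, piecewise constant speeds of special shape \cite{KL}, or a relation between the source and the speed \cite{Mo}. On closed manifolds with a known metric, Feizmohammadi and Krupchyk \cite{FK} obtained generic recovery of a potential and the initial data. One measurement can also suffice when the source is known and specially designed \cite{HLO}.

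Our first aim is to separate the range of one medium from the ranges of \emph{all} other media, with no relation between the two speeds. Our second aim is to dispense with any model of the source. We achieve both for a generic speed in even dimensions. Three features of the result are worth noting.
\begin{itemize}
\item Genericity is required of the true speed only. One set of speeds works for all nonzero initial pressures and against all competing media.
\item There is no non-trapping, convexity, monotonicity or smallness assumption.
\item The recording may start arbitrarily late, on an arbitrarily small open set of detectors on the sphere.
\end{itemize}

The proof uses the failure of the Huygens principle. In even dimensions the Laplace transform of the data has a logarithmic branch point, and its other sheets give the action of all powers of a reflection operator on one unknown vector. We show that the eigenvalues of this operator can be joined into a single Riemann surface by a small change of the speed. A wave which excites one of them then excites all of them.

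Several ingredients are borrowed. The relation between the sheets is known from the theory of resonances \cite{CH}. The use of positivity and of the antipodal map at imaginary frequencies goes back to Lax and Phillips \cite{LP}. Connectedness of eigenvalue branches has been studied for anharmonic oscillators \cite{EG}, and Lemma \ref{smooth} is a transversality argument in the spirit of \cite{Uh}.

Section \ref{prelim} collects the known facts that we use. Section \ref{tail} derives consistency conditions from the tail of a wave and reduces uniqueness to an irreducibility property. Section \ref{constr} constructs irreducible media, and Section \ref{general} completes the proofs. Two technical lemmas are proved in the Appendix.

\subsection{Main results}

Let $\mathcal C$ be the set of positive $c\in C^\infty(\Rb^n)$ equal to $1$ outside $\Bb$. It is a Baire space in the $C^\infty$ topology. Throughout, $\Gamma$ is a nonempty open subset of a sphere $\{|x|=R\}$ with $R>1$, and $t_0\in\Rb$ is arbitrary.

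\begin{theorem}[Recovery of the medium from any wave]\label{main}
Let $n\geq2$ be even, and let $\rho$ be a density with $\operatorname{supp}(\rho-1)\subset\Bb$. There is a dense $G_\delta$ set $\mathcal G\subset\mathcal C$ with the following property. Let $c\in\mathcal G$, let $u$ be any radiating wave in $(c,\rho)$, and let $\wt u$ be any wave in any medium $(\wt c,\wt\rho)$. If
\begin{equation}\label{data}
u=\wt u\quad\text{on }\Gamma\times(t_0,\infty),
\end{equation}
then $\wt c=c$ almost everywhere, $\wt\rho=\rho$, and $u=\wt u$ in $\{|x|>1\}\times\Rb$.
\end{theorem}

\begin{theorem}[Range separation]\label{tat}
Let $n$ and $\rho$ be as above, and let $c\in\mathcal G$. Let $u$ and $\wt u$ be generated by initial pressures $f,\wt f\in L^2(\Bb)$ in $(c,\rho)$ and in an arbitrary medium $(\wt c,\wt\rho)$, respectively. If $f\ne0$ and \eqref{data} holds, then
\[
(\wt c,\wt\rho,\wt f)=(c,\rho,f).
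\]
In particular, the range of $f\mapsto u|_{\Gamma\times(0,\infty)}$ for $(c,\rho)$ meets the range for any other medium only at zero.
\end{theorem}

Neither the parity of $n$ nor the genericity can be removed from Theorem \ref{main}.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item If $n\geq3$ is odd, there is a function $u$ which is a radiating wave in every medium.
\item For every $n\geq2$, the exterior data of any radial initial pressure in the medium $(1,1)$ are also produced by an initial pressure in a different smooth medium.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not prove Theorem \ref{tat} in odd dimensions, and in particular not for $n=3$. The competing medium in Proposition \ref{sharp}(2) has variable density. We do not know whether exceptional speeds exist when both densities are $1$.
\end{remark}

\section{Preliminaries}\label{prelim}

Until the proof of Proposition \ref{sharp}, $n$ is even and $k:=\frac{n-2}{2}$. Set $m=c^{-2}$, $\gamma=\rho^{-1/2}$ and $V=\Delta\gamma/\gamma$. Multiplying $u$ and $F$ by $\gamma$ changes nothing outside $\Bb$ and turns \eqref{wave} into
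\[
m\,\partial_t^2u-\Delta u+Vu=F.
\]
We use this form from now on. By elliptic regularity, $\int u\varphi\,\D t$ is smooth in $\{|x|>1\}$ for each Schwartz function $\varphi(t)$. Thus $u(x,\cdot)$ is a tempered distribution for each $|x|>1$, and this is the meaning of \eqref{data}.

Since $\int|\nabla w|^2+V|w|^2=\int\gamma^2|\nabla(w/\gamma)|^2$, the operator $L=m^{-1}(-\Delta+V)$ is self-adjoint and nonnegative on $L^2(m\,\D x)$, with domain $H^2(\Rb^n)$. For $\tau\in\Cb_+:=\{\Re\tau>0\}$, put
\[
Q=V+\tau^2(m-1),\qquad P=-\Delta+\tau^2+Q,\qquad G=(-\Delta+\tau^2)^{-1}.
\]
Then $Q$ is supported in $\overline\Bb$, and
\begin{equation}\label{res}
\|P^{-1}\|_{L^2\to L^2}\leq C(\Re\tau)^{-2},\qquad (1+QG)^{-1}=1-QP^{-1}\ \text{ on }L^2(\Bb).
\end{equation}
The Laplace transform $\widehat F(\tau)=\int e^{-\tau t}F\,\D t$ is entire of exponential type, and
\begin{equation}\label{lap}
\widehat u=P^{-1}\widehat F=G(1+QG)^{-1}\widehat F.
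\end{equation}

We write $\langle a,a'\rangle=\int aa'$, without conjugation, and denote transposes by $\mathsf T$. On $L^2(\Sn)$, let $\sigma a(\omega)=a(-\omega)$ and $[a,a']=\langle a,\sigma a'\rangle$. Define $E:L^2(\Sn)\to L^2(\Bb)$ by
\[
Ea(x)=(2\pi)^{-n/2}\tau^k\int_{\Sn}e^{\tau x\cdot\omega}a(\omega)\,\D\omega .
\]
Let $Y$ be a spherical harmonic of degree $q$, and let $\nu=q+k$, an integer. We need the following standard facts; see \cite[Chapter 10]{DLMF} for the Bessel functions.
\begin{enumerate}
\item By the Funk--Hecke theorem, $EY(r\theta)=r^{-k}I_\nu(\tau r)Y(\theta)$. Both $e^{|z|}$ and $(|z|/2)^\nu e^{|z|}/\nu!$ bound $|I_\nu(z)|$. Hence $E$ is injective, its singular values satisfy $\sum s_j(E)^{1/2}<\infty$, and
\begin{equation}\label{Ebound}
\|Ea\|_{L^2(|x|<r)}\leq e^{r|\tau|}\|a\|,\qquad 0<r\leq1.
\end{equation}
\item The kernel of $G$ is $(2\pi)^{-n/2}(\tau/|x-y|)^kK_k(\tau|x-y|)$. Let $J$ have the same kernel with $I_k$ in place of $K_k$. By (1) with $q=0$, we have $J=E\sigma\Et$. For $h\in L^2(\Bb)$, $r>1$ and $z\in\Cb$,
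\begin{equation}\label{modes}
\int_{\Sn}\big((G+zJ)h\big)(r\theta)Y(\theta)\,\D\theta=r^{-k}\big(K_\nu(\tau r)+(-1)^qzI_\nu(\tau r)\big)\langle\Et h,Y\rangle .
\end{equation}
\item The kernel of $G$ continues holomorphically to the Riemann surface of $\log\tau$. After $j$ turns around the origin, $G$ becomes
\begin{equation}\label{mono}
G+(-1)^{k+1}2\pi ij\,J .
\end{equation}
\end{enumerate}

The \emph{reflection operator} $T$ of the medium, its companion $A$, and the \emph{amplitude} $b$ of a wave are
\[
T=\Et(Q-QP^{-1}Q)E,\qquad A=T\sigma,\qquad b=\Et(1+QG)^{-1}\widehat F .
\]
They are holomorphic in $\tau\in\Cb_+$. We have $T^{\mathsf T}=T$, so that $[Aa,a']=[a,Aa']$. By \eqref{lap} and \eqref{modes}, $b$ determines the wave outside $\overline\Bb$, and the wave is radiating exactly when $b\not\equiv0$.

We use two properties of Fredholm determinants. First, by \cite[Theorem V.5.1]{GK},
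\begin{equation}\label{det}
\max\big\{|\det(1+zA)|,\ \|\det(1+zA)(1+zA)^{-1}\|\big\}\leq\prod_j\big(1+|z|s_j(A)\big)\leq e^{C|z|^{1/2}}.
\end{equation}
Second, as for matrices, the differential of $\det$ at $1-A/\lambda$ vanishes if $\dim\ker(\lambda-A)\geq2$. If the kernel is spanned by $\phi$, this differential is a nonzero multiple of $X\mapsto[\phi,X\phi]$.

Finally, we use unique continuation from open sets for Schr\"odinger operators with bounded potentials, and the following theorem.

\begin{theorem}\label{calderon}
\textup{(\cite{SyU,NSU} for $n\geq3$; \cite{Bu,BIY} for $n=2$.)} Let $W$ be a bounded potential on a ball, such that $0$ is not a Dirichlet eigenvalue of $-\Delta+W$. Among such potentials, $W$ is determined by its Dirichlet-to-Neumann map.
\end{theorem}

\section{Consistency conditions carried by the tail}\label{tail}

Objects attached to the second medium carry a tilde. The first proposition holds for all media.

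\begin{proposition}\label{powers}
If \eqref{data} holds, then $b=\wt b$ and $(T-\wt T)\sigma A^jb=0$ on $\Cb_+$ for all $j\geq0$.
\end{proposition}

\begin{proof}
By the analytic Fredholm theorem, \eqref{lap} continues meromorphically to the Riemann surface of $\log\tau$ at each point $|x|>1$. For $x\in\Gamma$, the distribution $u(x,\cdot)-\wt u(x,\cdot)$ has compact support. Its Laplace transform is therefore entire and takes the same value on all sheets. Also $Q$ and $\widehat F$ are the same on all sheets.

For $\tau\in\Cb_+$ outside a countable set, the operators $1+Q(G+zJ)$, $z\in2\pi i\mathbb Z$, are invertible for both media. Fix such a $\tau$ and put $h(z)=(1+Q(G+zJ))^{-1}\widehat F$. By \eqref{mono},
\begin{equation}\label{sheets}
(G+zJ)\big(h(z)-\wt h(z)\big)=G\big(h(0)-\wt h(0)\big)\quad\text{on }\Gamma,\qquad z\in2\pi i\mathbb Z .
\end{equation}
Both sides are real analytic in $\{|x|>1\}$, so \eqref{sheets} holds on the whole sphere $|x|=R$.

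The equation for $h(z)$ reads $h=(1+QG)^{-1}(\widehat F-zQE\sigma\Et h)$. Thus $1+zA$ is invertible for these $z$, and $\Et h(z)=(1+zA)^{-1}b$. For a spherical harmonic $Y$ of degree $q$, set
\[
d(z)=\big\langle(1+zA)^{-1}b-(1+z\wt A)^{-1}\wt b,\,Y\big\rangle .
\]
By \eqref{modes} and \eqref{sheets},
\begin{equation}\label{dz}
\big(K_\nu(\tau R)+(-1)^qzI_\nu(\tau R)\big)d(z)-K_\nu(\tau R)\,d(0)=0,\qquad z\in2\pi i\mathbb Z .
\end{equation}
Multiply the left side by $\det(1+zA)\det(1+z\wt A)$. By \eqref{det}, the product is entire of order at most $\frac12$. It vanishes on $2\pi i\mathbb Z$, hence identically by Jensen's formula. So \eqref{dz} is an identity of meromorphic functions of $z$.

Now fix $Y$ and take $\tau$ real and large. The coefficient of $d(z)$ in \eqref{dz} vanishes at a point $z_*$ with $|z_*|=K_\nu(\tau R)/I_\nu(\tau R)\sim\pi e^{-2\tau R}$. By \eqref{res} and \eqref{Ebound}, $\|A\|+\|\wt A\|\leq C\tau^2e^{2\tau}$. Since $R>1$, the function $d$ is holomorphic at $z_*$, and \eqref{dz} gives $d(0)=0$. Analyticity in $\tau$ yields $\langle b-\wt b,Y\rangle=0$ on $\Cb_+$. As $Y$ is arbitrary, $b=\wt b$.

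Returning to \eqref{dz}, we get $d\equiv0$ for every $Y$. Expansion at $z=0$ gives $A^jb=\wt A^jb$ for all $j$, and by continuity this holds for all $\tau\in\Cb_+$. Hence $(A-\wt A)A^jb=A^{j+1}b-\wt A^{j+1}b=0$.
\end{proof}

Let $\mathcal H$ be the space of holomorphic functions $y:\Cb_+\to L^2(\Sn)$ which satisfy, for some $M$,
\begin{equation}\label{growth}
\|y(\tau)\|\leq Me^{M|\tau|}(\Re\tau)^{-2}.
\end{equation}
By \eqref{res} and \eqref{Ebound}, $\mathcal H$ contains the amplitude of every wave, and it contains $\tau\mapsto T(\tau)a$ for every medium and every fixed $a$.

\begin{definition}
A medium is \emph{irreducible} if, for $y,b\in\mathcal H$, the relations
\begin{equation}\label{orth}
[y(\tau),A(\tau)^jb(\tau)]=0\qquad\text{for all }j\geq1\text{ and }\tau\in\Cb_+
\end{equation}
imply that $y\equiv0$ or $b\equiv0$.
\end{definition}

\begin{proposition}\label{unique}
The conclusion of Theorem \ref{main} holds for every irreducible medium $(c,\rho)$.
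\end{proposition}

\begin{proof}
By Proposition \ref{powers}, $b=\wt b$, so the two waves agree outside $\overline\Bb$. For fixed $a$, let $y=(T-\wt T)a\in\mathcal H$. Then
\[
[y,A^jb]=\langle a,(T-\wt T)\sigma A^jb\rangle=0 .
\]
Since $b\not\equiv0$, irreducibility gives $y\equiv0$. Therefore $T=\wt T$ on $\Cb_+$.

The passage to the Dirichlet-to-Neumann map is as in \cite{Na}. Let $\tau>0$, let $S=\{|x|=2\}$, and regard $g,g'\in H^{-1/2}(S)$ as distributions on $\Rb^n$. The functions $Gg$ and $Gg'$ solve the free equation inside $S$. Expansion in spherical harmonics shows that their restrictions to $\Bb$ lie in the closure of the range of $E$. Since $P^{-1}=G-G(Q-QP^{-1}Q)G$ and $T=\wt T$, we obtain $\langle(P^{-1}-\wt P^{-1})g,g'\rangle=0$.

The trace of $P^{-1}g$ on $S$ is $(\Lambda+\Lambda_e)^{-1}g$, where $\Lambda$ and $\Lambda_e$ are the coercive interior and exterior Dirichlet-to-Neumann maps of $P$. The map $\Lambda_e$ is the same for both media, so $\Lambda=\wt\Lambda$. Theorem \ref{calderon} gives $V+\tau^2m=\wt V+\tau^2\wt m$. Using two values of $\tau$, we get $m=\wt m$ and $V=\wt V$. Finally, $\gamma-\wt\gamma$ is a compactly supported solution of $(-\Delta+V)w=0$, so it vanishes.
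\end{proof}

\section{Construction of irreducible media}\label{constr}

\begin{theorem}\label{dense}
Let $\rho$ be as in Theorem \ref{main}. The speeds $c$ for which $(c,\rho)$ is irreducible are dense in $\mathcal C$.
\end{theorem}

The proof concerns the \emph{spectral curve}
\[
X=\{(\tau,\lambda)\in\Cb_+\times(\Cb\setminus\{0\}):\ \Phi(\tau,\lambda)=0\},\qquad \Phi=\det(1-A(\tau)/\lambda).
\]
A point of $X$ is \emph{singular} if $\partial_\tau\Phi=\partial_\lambda\Phi=0$ there. We first make the eigenvalues real for large real $\tau$. We then force their branches to meet at complex $\tau$, and finally remove the singular points, which joins the branches.

Let $c_0\in\mathcal C$ and $m_0=c_0^{-2}$. After a dilation of $c_0$ close to the identity, we may assume that $m_0-1$ and $V$ are supported in $\{|x|<r_1\}$ for some $r_1<1$. Fix $r_1<r_2<r_3<\dots<1$ and put $\mu=\frac12\min m_0$. We construct
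\begin{equation}\label{m}
m=m_0+\psi+\sum_{N\geq1}\kappa_N .
\end{equation}
Here $\kappa_N\geq0$ is smooth and supported in $\{r_N<|x|<r_{N+1}\}$, and $\psi$ belongs to
\[
\mathcal U=\{\psi\in C^\infty(\Rb^n;\Rb):\ \operatorname{supp}\psi\subset\{|x|\leq r_1\},\ \|\psi\|_\infty<\mu\}.
\]
Thus $m\geq\mu$. Given $\varepsilon>0$, we keep $\kappa_N$ within $2^{-N}\varepsilon$ of zero in a complete translation invariant metric for the $C^\infty$ topology. The $\kappa_N$ will not depend on $\psi$.

\subsection{Step 1: $T$ is positive}

Choose $\kappa_1$ positive on some annulus $r'\leq|x|\leq r''$, where $r_1<r'<r''$.

\begin{lemma}\label{pos}
There is $\tau_0>0$ such that, for every $m$ of the form \eqref{m} and every real $\tau\geq\tau_0$, the operator $T(\tau)$ is self-adjoint, nonnegative and injective.
\end{lemma}

\begin{proof}
For real $\tau$, the operator $T$ is real and symmetric. Let $a\ne0$ be real, $v=Ea$ and $w=-P^{-1}Qv$. Take $\tau$ so large that $m+\tau^{-2}V\geq\mu/2$. Then
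\[
\langle Ta,a\rangle=\int_{\Rb^n}\big(|\nabla w|^2+\tau^2w^2\big)+\int_\Bb Q(v+w)^2\geq\int_\Bb\frac{\tau^2Q}{\tau^2+Q}\,v^2,
\]
where we dropped the gradient and minimized pointwise in $w$. Hence, with uniform constants $C_1,C_2>0$,
\[
\tau^{-2}\langle Ta,a\rangle\geq C_1\int_{r'<|x|<r''}v^2-C_2\int_{|x|<r_1}v^2 .
\]
The right side is diagonal in spherical harmonics, and $I_\nu$ is increasing. It is therefore positive once $I_\nu(\tau r_1)/I_\nu(\tau r')$ is small uniformly in $\nu$. The function $x(I_\nu'I_0-I_\nu I_0')$ vanishes at $0$ and has derivative $\nu^2I_\nu I_0/x\geq0$. So $I_\nu/I_0$ is nondecreasing, and the ratio is at most $I_0(\tau r_1)/I_0(\tau r')$, which tends to $0$.
\end{proof}

For $\tau\geq\tau_0$, the operator $H=T^{1/2}\sigma T^{1/2}$ is compact, self-adjoint and injective. It has the same nonzero eigenvalues as $A$, with the same algebraic multiplicities, and $T^{1/2}$ maps eigenvectors of $H$ to eigenvectors of $A$. The range of $T^{1/2}$ is dense and both eigenspaces of $\sigma$ are infinite dimensional. Hence there are infinitely many eigenvalues of each sign:
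\[
\lambda_1(\tau)\geq\lambda_2(\tau)\geq\dots>0>\dots\geq\lambda_{-2}(\tau)\geq\lambda_{-1}(\tau).
\]
By the min-max principle they are continuous in $\tau$. Each \emph{real branch}
$X_j=\{(\tau,\lambda_j(\tau)):\tau\geq\tau_0\}$
is thus a connected subset of $X$.

\subsection{Step 2: The branches are made to meet}

Let $N\geq2$, and suppose that $\kappa_1,\dots,\kappa_{N-1}$ have been chosen. Fix radii
\[
r_N<\ell_0<\ell_1<\dots<\ell_N<r_{N+1}
\]
and unit vectors $\theta_1,\dots,\theta_N$ with $\theta_i\ne\pm\theta_j$ for $i\ne j$. Put $x_{\pm j}=\pm\ell_j\theta_j$ and
\[
g_{\pm j}(w)=\pm(\pi/\ell_j)^{(n-1)/2}e^{2\ell_jw},\qquad 1\leq j\leq N .
\]
Since the $\ell_j$ are distinct, there is a disc $\mathbb D=\{|w|<w_0\}$ in which $g_i-g_j$ has a zero whenever $|i|\ne|j|$. Let $2\delta$ be the minimum of all $|g_j|$ on $\overline{\mathbb D}$.

Fix $\chi\in C_c^\infty(\Bb)$ with $\chi\geq0$ and $\int\chi=1$. For a large parameter $s$, define
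\begin{equation}\label{kappa}
\kappa_N(x)=\sum_{1\leq|j|\leq N}e^{-2s(\ell_{|j|}-\ell_0)}s^{2n}\chi\big(s^2(x-x_j)\big),\qquad Z=(2\pi)^{-n}s^{(n+1)/2}e^{2s\ell_0}.
\end{equation}
Then $\kappa_N\to0$ in $C^\infty$ as $s\to\infty$. Nevertheless, these $2N$ bumps dominate $A$ near $\tau=s$.

\begin{lemma}\label{model}
Suppose that the later terms in \eqref{m} satisfy
\begin{equation}\label{later}
\sum_{N'>N}\|\kappa_{N'}\|_\infty\leq e^{-3s}.
\end{equation}
For large $s$ and $w\in\mathbb D$, the operator $Z^{-1}A(s+w)$ has no eigenvalue of modulus $\delta$, and exactly $2N$ eigenvalues of larger modulus. The monic polynomial $\Psi(w,\cdot)$ with these roots is holomorphic in $w$, and
\[
\Psi(w,\lambda)\longrightarrow\Psi_\infty(w,\lambda):=\prod_{1\leq|j|\leq N}\big(\lambda-g_j(w)\big)\qquad(s\to\infty).
\]
The coefficients converge uniformly in $w\in\mathbb D$, in $\psi\in\mathcal U$ and in the later terms.
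\end{lemma}

\begin{proof}
Let $\tau=s+w$ and write $Q=Q'+\tau^2\kappa_N+Q''$. Here $Q'=O(s^2)$ is supported in $\{|x|\leq r_N\}$, and $Q''=O(s^2e^{-3s})$. By \eqref{Ebound},
\[
\|\Et(Q'+Q'')E\|\leq Cs^2e^{2sr_N},\qquad \|QE\|\leq Cs^{2n+2}\big(e^{sr_N}+e^{s(2\ell_0-\ell_1)}\big).
\]
Both $r_N$ and $2\ell_0-\ell_1$ are less than $\ell_0$. With \eqref{res}, this gives $T=\tau^2\Et\kappa_NE+o(Z)$ in operator norm.

Put $e_j(\omega)=s^{(n-1)/4}e^{-s\ell_{|j|}}e^{\tau x_j\cdot\omega}$. For $\xi\ne0$ we have
\begin{equation}\label{laplace}
\int_{\Sn}e^{\tau\xi\cdot\omega}\,\D\omega=\Big(\frac{2\pi}{s|\xi|}\Big)^{(n-1)/2}e^{\tau|\xi|}\big(1+O(s^{-1})\big),
\end{equation}
so $\|e_j\|=O(1)$. On the support of the $j$th bump, $e^{\tau x\cdot\omega}=e^{\tau x_j\cdot\omega}(1+O(s^{-1}))$ uniformly in $\omega$. Since $2k+2=n$, we obtain
\begin{equation}\label{rank}
Z^{-1}A=\sum_je_j[e_j,\cdot\,]+o(1)=U_1U_2+o(1),
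\end{equation}
where $U_1\xi=\sum\xi_je_j$ for $\xi\in\Cb^{2N}$ and $U_2a=([e_j,a])_j$. Both maps are uniformly bounded.

The matrix $U_2U_1$ has entries $[e_i,e_j]$. Unless $i=-j$, we have $|x_i-x_j|<\ell_{|i|}+\ell_{|j|}$, and the entry tends to $0$. By \eqref{laplace}, $[e_j,e_{-j}]\to g_{|j|}(w)$. The eigenvalues of the limiting matrix are therefore the $2N$ numbers $g_j(w)$. The identity
\[
(\lambda-U_1U_2)^{-1}=\lambda^{-1}\big(1+U_1(\lambda-U_2U_1)^{-1}U_2\big)
\]
bounds the resolvent of $U_1U_2$ uniformly when $\lambda$ stays away from $0$ and from the $g_j(w)$. Comparing Riesz projections in \eqref{rank} now gives the number and the limits of the eigenvalues. Finally, $\Psi$ is the characteristic polynomial of $Z^{-1}A$ on the range of its Riesz projection for $|\lambda|>\delta$, so it is holomorphic in $w$.
\end{proof}

For any partition of $\{\pm1,\dots,\pm N\}$ into two nonempty sets, there are $i,j$ in different sets with $|i|\ne|j|$. So Lemma \ref{factor} applies to $\Psi_\infty$. We choose $s=s_N\geq\tau_0$ so large that $\Psi$ satisfies the conclusion of that lemma, for all $\psi\in\mathcal U$ and all later terms obeying \eqref{later}. We also require $\kappa_N$ to be as small as prescribed above and, if $N\geq3$,
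\[
s_N>s_{N-1},\qquad\|\kappa_N\|_\infty\leq2^{-N}e^{-3s_{N-1}} .
\]
This ensures \eqref{later} at every stage and completes the choice of the $\kappa_N$.

For every $\psi\in\mathcal U$, the set $\{(s_N+w,Z\lambda):w\in\mathbb D,\ \Psi(w,\lambda)=0\}$ is now a connected subset of $X$. The numbers $g_j(0)$ are real, with $N$ of each sign. Hence, for $s_N$ large, the points of this set over $w=0$ are $(s_N,\lambda_j(s_N))$ with $1\leq|j|\leq N$. Since $N$ is arbitrary, \emph{all real branches lie in one connected component $X^0$ of $X$.}

\subsection{Step 3: The medium is irreducible}

By Lemma \ref{smooth}, we can choose $\psi\in\mathcal U$ arbitrarily small so that $X$ has no singular points. Then $X^0$ is a connected Riemann surface.

Each $\lambda_j(\tau)$, $\tau\geq\tau_0$, is algebraically simple. Indeed, a multiple eigenvalue of $H$ would give $\dim\ker(\lambda_j-A)\geq2$, and so a singular point. Thus $\partial_\lambda\Phi$ does not vanish on the real branches, and its zeros in $X^0$ are isolated. Removing them leaves a connected Riemann surface $X^*$ which contains all real branches and on which the eigenvalue is simple.

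The Riesz projection $\Pi$ of that eigenvalue is holomorphic on $X^*$. It has rank one and is symmetric for $[\cdot,\cdot]$, so $\Pi=\phi[\phi,\cdot\,]/[\phi,\phi]$ for an eigenvector $\phi$ with $[\phi,\phi]\ne0$.

Let $y,b\in\mathcal H$ satisfy \eqref{orth}. Then $[y,(\lambda-A)^{-1}b]=[y,b]/\lambda$ for large $\lambda$, and hence on the whole resolvent set. Taking the residue at a point of $X^*$ gives $[y,\phi][\phi,b]=0$. So at each point of $X^*$, either $\Pi y=0$ or $\Pi b=0$. Since $X^*$ is connected, one of these two holomorphic functions vanishes identically.

Suppose it is $\Pi b$; the other case is the same. For real $\tau\geq\tau_0$ and every eigenvector $\eta$ of $H$, we get
\[
\langle\eta,T^{1/2}\sigma b\rangle=[T^{1/2}\eta,b]=0 .
\]
The eigenvectors of $H$ are complete and $T^{1/2}\sigma$ is injective. Hence $b(\tau)=0$ for $\tau\geq\tau_0$, and $b\equiv0$. Thus $(m^{-1/2},\rho)$ is irreducible, and Theorem \ref{dense} is proved. \qed

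\section{General case}\label{general}

We now pass from the media just constructed to generic ones.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal G$ be the set of $c\in\mathcal C$ for which $(c,\rho)$ is irreducible. By Proposition \ref{unique} and Theorem \ref{dense}, it remains to show that $\mathcal G$ is a $G_\delta$ set.

Let $(Y_i)$ be a real orthonormal basis of $L^2(\Sn)$. For $M\in\mathbb N$, let $\mathcal H_M$ consist of the $y\in\mathcal H$ which satisfy \eqref{growth} with this $M$, together with
\[
\max_{i\leq M}\ \max_{|\tau-2|\leq1}|\langle y(\tau),Y_i\rangle|\geq1/M .
\]
These sets increase to $\mathcal H\setminus\{0\}$. By Montel's theorem, every sequence in $\mathcal H_M$ has a subsequence which converges weakly at each $\tau$ to an element of $\mathcal H_M$.

Let $\mathcal F_M$ be the set of $c$ for which \eqref{orth} holds for some $y,b\in\mathcal H_M$. Suppose that $c_l\in\mathcal F_M$ and $c_l\to c$. We may assume that the corresponding $y_l,b_l$ converge in the above sense to $y,b\in\mathcal H_M$. For fixed $\tau$, we have $A_l\to A$ in norm, and $A$ is compact. So $A_l^jb_l\to A^jb$ in norm for $j\geq1$, and \eqref{orth} passes to the limit. Hence $\mathcal F_M$ is closed, and $\mathcal G=\mathcal C\setminus\bigcup_M\mathcal F_M$.
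\end{proof}

\begin{proof}[Proof of Theorem \ref{tat}]
We first check that a nonzero initial pressure radiates in any medium. In the notation of Section \ref{prelim}, $\widehat u=\tau(L+\tau^2)^{-1}\gamma f$. The closed span of these functions is the cyclic subspace of $L$ generated by $\gamma f$. If the wave does not radiate, every element of this subspace is supported in $\overline\Bb$.

For large $M$, the part of the subspace with spectrum in $[0,M]$ is nonzero. On this part the $H^2$ and $L^2$ norms are equivalent, so it is finite dimensional by Rellich's theorem. It then contains a compactly supported eigenfunction of $L$, contrary to unique continuation.

Theorem \ref{main} now shows that the two media coincide and that $f-\wt f$ does not radiate. Therefore $f=\wt f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Let $v$ solve the free wave equation with source $g(t)\delta_0(x)$, where $0\ne g\in C_c^\infty(\Rb)$, and with $v=0$ for $t\ll0$. It is smooth for $x\ne0$, and by the Huygens principle it vanishes in $\Bb$ for large $t$. Let $u=\zeta v$, where $\zeta(x)$ is smooth, vanishes near $0$ and equals $1$ for $|x|\geq\frac12$. For every medium, the left side of \eqref{wave} is then an admissible source, and $u$ is radiating.

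(2) This is the Liouville change of variables. Let $\vartheta$ be a smooth diffeomorphism of $[0,\infty)$ which is the identity near $0$ and on $[\frac12,\infty)$, but not everywhere. With $r=|x|$, put
\[
\wt c=1/\vartheta'(r),\qquad\wt\rho=\vartheta'(r)\big(r/\vartheta(r)\big)^{n-1},\qquad\wt u(r,t)=u(\vartheta(r),t).
\]
The equation $r^{n-1}\partial_t^2u=\partial_r(r^{n-1}\partial_ru)$ becomes $\vartheta^{n-1}\vartheta'\,\partial_t^2\wt u=\partial_r\big((\vartheta^{n-1}/\vartheta')\partial_r\wt u\big)$. This is the radial wave equation in $(\wt c,\wt\rho)$, with initial pressure $f\circ\vartheta$, and $\wt u=u$ for $r\geq\frac12$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{factor}
Let $g_1,\dots,g_d$ be distinct bounded holomorphic functions on a disc $\mathbb D$. Assume that for every partition of the indices into two nonempty sets, there are $i,j$ in different sets such that $g_i-g_j$ has a zero. Let $\Psi(w,\lambda)$ be monic of degree $d$ in $\lambda$ and holomorphic in $w$. If its coefficients are sufficiently close to those of $\prod(\lambda-g_j)$, uniformly on $\mathbb D$, then its zero set in $\mathbb D\times\Cb$ is connected.
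\end{lemma}

\begin{proof}
Otherwise there are polynomials $\Psi_l\to\prod(\lambda-g_j)$ with disconnected zero sets. Splitting each zero set into two closed pieces gives $\Psi_l=\Psi_l'\Psi_l''$. The factors are monic of positive degree, have holomorphic coefficients, and have no common zero. Their roots are uniformly bounded. Along a subsequence, Montel's theorem gives
\[
\Psi_l'\to\prod_{i\in I}(\lambda-g_i),\qquad\Psi_l''\to\prod_{j\notin I}(\lambda-g_j)
\]
locally uniformly, for a nonempty proper subset $I$ of the indices. The resultants of $\Psi_l'$ and $\Psi_l''$ have no zeros and converge to $\prod_{i\in I,\,j\notin I}(g_i-g_j)$. This function has a zero and does not vanish identically, contrary to Hurwitz's theorem.
\end{proof}

\begin{lemma}\label{smooth}
Fix $V$, $m_0$ and all $\kappa_N$ in \eqref{m}. The set of $\psi\in\mathcal U$ for which $X$ has no singular points is dense in $\mathcal U$.
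\end{lemma}

\begin{proof}
Let $K\subset\Cb_+\times(\Cb\setminus\{0\})$ be compact. The set of $\psi$ with no singular point in $K$ is open. By Baire's theorem, it suffices to prove that it is dense. Suppose instead that every $\psi$ near some $\psi_0$ has a singular point in $K$.

Choose a sequence $\chi_1,\chi_2,\dots$ dense in the real test functions on $\{|x|<r_1\}$. Fix $d$, and replace $\psi$ by $\psi_0+\sum_{i\leq d}\zeta_i\chi_i$ with $\zeta\in\Cb^d$ small. Near $K\times\{0\}$, the determinant $\Phi$ is holomorphic in $(\tau,\lambda,\zeta)$, and $A$ remains symmetric for $[\cdot,\cdot]$. Differentiating $T=\Et Q(1+GQ)^{-1}E$ gives
\begin{equation}\label{var}
[\phi',(\partial_{\zeta_i}A)\phi]=\tau^2\int\chi_i\,v_\phi v_{\phi'},\qquad v_\phi:=(1+GQ)^{-1}E\sigma\phi .
\end{equation}
Here $Pv_\phi=0$ in $\Bb$, and $v_\phi\ne0$ when $\phi\ne0$.

Consider the analytic set $\{\Phi=\partial_\tau\Phi=\partial_\lambda\Phi=0\}$ in an arbitrarily small neighborhood of $K\times\{0\}$. Its projection to $\Cb^d$ contains all small real $\zeta$. The set is a countable union of complex manifolds on which this projection has constant rank. One of these ranks equals $d$, because a complex submanifold of $\Cb^d$ of lower dimension meets $\Rb^d$ in a null set. So there is a holomorphic family $(\tau(\zeta),\lambda(\zeta))$ of singular points, defined on an open subset of $\Cb^d$. After shrinking this subset, $\ker(\lambda-A)$ has constant dimension and a holomorphic frame.

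We claim that at a point of this family there are unit vectors $\phi,\phi'\in\ker(\lambda-A)$ with
\begin{equation}\label{prod}
\int\chi_i\,v_\phi v_{\phi'}=0,\qquad 1\leq i\leq d .
\end{equation}
Suppose first that the kernel is spanned by $\phi$. Differentiating $\Phi=0$ along the family gives $\partial_{\zeta_i}\Phi=0$. By the formula for the differential of $\det$ in Section \ref{prelim}, $[\phi,(\partial_{\zeta_i}A)\phi]=0$. So \eqref{prod} holds with $\phi'=\phi$.

Suppose next that the kernel has dimension at least two. Differentiate $(\lambda-A)\phi=0$ along the family and pair with any $\phi'$ in the kernel:
\[
[\phi',(\partial_{\zeta_i}A)\phi]=(\partial_{\zeta_i}\lambda)[\phi',\phi]-(\partial_{\zeta_i}\tau)[\phi',(\partial_\tau A)\phi].
\]
The symmetric square of a two dimensional subspace of the kernel has dimension three. It therefore contains a nonzero tensor annihilated by both bilinear forms on the right. Over $\Cb$, such a tensor is a symmetric product of two nonzero vectors $\phi,\phi'$. By \eqref{var}, they satisfy \eqref{prod}.

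Now let $d\to\infty$, shrinking the neighborhoods so that $\|\sum\zeta_i\chi_i\|_\infty\to0$ and $(\tau,\lambda)$ approaches $K$. Along a subsequence, $(\tau,\lambda)$ converges and $A$ converges in norm to a compact operator. Since $\phi=A\phi/\lambda$, we may assume that $\phi$ converges in norm, and likewise $\phi'$. In the limit we obtain two nonzero continuous solutions of $Pv=0$ in $\Bb$ which satisfy \eqref{prod} for all $i$. Their product vanishes in $\{|x|<r_1\}$, so one of them vanishes on an open set. This contradicts unique continuation.
\end{proof}

\end{document}
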